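# Ranks and base loci of evaluation maps on commutative algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset\mathbb P^N$ be a connected commutative algebraic group. We study the map that evaluates sections of degree $D$, with derivatives, on a box in a finitely generated subgroup of $G$. For every $D$ we determine its rank up to a constant factor, and the base locus of its kernel up to a constant factor in $D$. The constants depend only on the embedded group and on the number of generators. Derivatives may be taken along any analytic subgroup, to different orders in different directions. This strengthens the main theorem of Fischler and Nakamaye and proves their conjecture on analytic subgroups. The results rest on a structure theorem for arbitrary finite subschemes of $G$.

## 1. Introduction

Let $G$ be a connected commutative complex algebraic group of dimension $n\ge1$, embedded in $\mathbb P^N$ with closure $\overline G$. Put $R_D=H^0(\overline G,\mathcal O(D))$, where $D$ always denotes a positive integer. From now on, *subgroup* means connected algebraic subgroup.

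For a closed subscheme $X\subset G$ with support $|X|$, let $I_D(X)\subset R_D$ be the space of sections vanishing on $X$. Put
$$h_D(X)=\dim R_D/I_D(X),\qquad B_D(X)=\text{the subscheme of $G$ cut out by }I_D(X).$$
For finite $X$, these are the rank of the evaluation map $R_D\to H^0(X,\mathcal O(D))$ and the base scheme of its kernel.

### 1.1 Previous results

Let $\gamma_1,\dots,\gamma_l\in G$, with $l\ge1$. Put $\gamma_{\mathbf k}=\sum k_j\gamma_j$ for $\mathbf k\in\mathbb Z^l$, and $\Gamma(\underline S)=\{\gamma_{\mathbf k}:|k_j|<S_j\}$. Let $Z$ be the set $\Gamma(\underline S)$ with multiplicity $T$ at each point.

For small $D$ the evaluation map is injective, by the zero and multiplicity estimates of Masser–Wüstholz, Philippon, Wüstholz and Nakamaye [MW, Ph1, Ph2, Wu, Na]. For large $D$ it is surjective, by the interpolation estimates of Masser, Fischler and Fischler–Nakamaye [Ma, Fi, FN2]. The estimate of [Fi] allows analytic subgroups, but its constant depends on the $\gamma_j$. That of [FN2] is uniform, but treats only ordinary multiplicities. The recent weighted interpolation theorem of [LJZ] is also a surjectivity statement, for particular configurations.

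In the intermediate range, the best result I know is that of Fischler and Nakamaye [FN1, Theorems 1.1, 2.1, 2.2]. They construct subgroups $0=H_0\subsetneq\dots\subsetneq H_r=G$ and numbers $\mathfrak S_0>\dots>\mathfrak S_{r-1}$ such that
$$C\,\mathfrak S_iT\le D\le C^{-1}\mathfrak S_{i-1}T\ \Longrightarrow\ \Gamma((1-\varepsilon)\underline S)+H_i\subset|B_D(Z)|\subset\Gamma(\underline S)+H_i. \tag{1}$$
Here $C$ depends on $G\subset\mathbb P^N$, on $\varepsilon$ and on the $\gamma_j$. The cosets near the boundary of the box are left undecided. They also leave three problems open [FN1, §§1 and 6]:

* to give a non-trivial lower bound for the rank in this range, which is part of a question of Waldschmidt;
* to make the constants independent of the $\gamma_j$, and to treat arbitrary finite sets;
* to prove their conjecture that the result holds for vanishing along analytic subgroups.

We solve these three problems, and we also treat the boundary cosets.

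### 1.2 New results

For $Z$ finite and $X$ closed, let $Z+X$ be the scheme-theoretic image of $Z\times X$ under addition. Put $kZ=Z+\dots+Z$ and $0Z=\{0\}$. Let $\ell(Z)$ be the length of $Z$, and $\ell(Z/H)$ the length of its image in $G/H$. For non-empty $Z$ and real $\sigma>0$, put
$$w_\sigma(Z,H)=\ell(Z/H)\,\deg(H)\,\sigma^{\dim H},\qquad \Phi_\sigma(Z)=\min_H w_\sigma(Z,H).$$
A subgroup $K$ is *$\kappa$-optimal* for $Z$ at $\sigma$ if $w_\sigma(Z,K)\le\kappa\,\Phi_\sigma(Z)$. It is *optimal* if this holds with $\kappa=1$.

**Theorem A.** *There is an integer $c$, depending only on $G\subset\mathbb P^N$, with the following property. For every non-empty finite subscheme $Z\subset G$ and every $D$, there are a subgroup $H$ and a point $v\in(n-1)|Z|$ such that*
$$B_{cD}(Z)\subset Z+H\qquad\text{and}\qquad v+Z+H\subset B_D(nZ).$$
*Moreover $c^{-1}h_D(Z)\le\Phi_D(Z)\le c\,h_D(nZ)$.*

A *progression of rank at most $\rho$* is a scheme $Z=\sum_j s_jY_j$, where the $s_j\ge0$ are integers, each $Y_j$ is finite with $0\in|Y_j|=-|Y_j|$, and $\sum_j(\ell(Y_j)-1)\le\rho$. For $0<\varepsilon<1$ put $Z_\varepsilon=\sum_j\lceil(1-\varepsilon)s_j\rceil Y_j$.

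The main examples are the *boxes* $Z=\Gamma(\underline S)+J$. Here $\Gamma(\underline S)=\sum s_j\{0,\pm\gamma_j\}$ with $s_j=\lceil S_j\rceil-1$, and $J$ is one of the following schemes supported at $0$.

* The point of multiplicity $T$. This is $(T-1)Y$, where $Y$ is the first-order neighbourhood of $0$.
* The scheme defined by the vanishing of $\partial_1^{t_1}\cdots\partial_{l'}^{t_{l'}}$ for $0\le t_j<T_j$, where $\partial_1,\dots,\partial_{l'}\in\operatorname{Lie}G$ are linearly independent. This is $\sum(\lceil T_j\rceil-1)Y_j$, where $Y_j$ has length $2$ and direction $\partial_j$.

A box has rank at most $2l+n$, and $Z_\varepsilon\supset\Gamma((1-\varepsilon)\underline S)$.

**Theorem B.** *There is a constant $C$, depending only on $G\subset\mathbb P^N$ and $\rho$, such that every progression $Z$ of rank at most $\rho$ has the following properties.*

1. *For every $D$, we have $C^{-1}\Phi_D(Z)\le h_D(Z)\le C\,\Phi_D(Z)$.*
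2. *Let $K$ be $\kappa$-optimal at $\sigma$, and let $D\ge C\kappa\sigma$. Then $B_D(Z'+K)=Z'+K$ for every subscheme $Z'$ of a translate of $Z$. In particular $B_D(Z)\subset Z+K$. If $K=0$, the evaluation map is surjective.*
3. *Let $K$ be $\kappa$-optimal at $\sigma$, and let $D\le\varepsilon^\rho\sigma/(C\kappa)$. Then $Z_\varepsilon+K\subset B_D(Z)$.*
4. *Suppose that the action of $G$ on itself extends to $\overline G$. Let $K\ne G$ have dimension $d$ and be optimal at both $\sigma$ and $\sigma'$. If $C\sigma/\varepsilon\le D\le\varepsilon^\rho\sigma'/C$, then*
$$(1-\varepsilon)^{\rho+d}\le\frac{h_D(Z)}{\ell(Z/K)\deg(K)\binom{D+d}{d}}\le1.$$

To compare this with (1), note that $\Phi_\sigma(Z)$ is a minimum of $n+1$ monomials in $\sigma$. So there are break points $\infty=\sigma_{-1}>\sigma_0>\dots>\sigma_r=0$, and subgroups $K_i$ that are optimal between $\sigma_i$ and $\sigma_{i-1}$. Parts 2 and 3 give
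$$C\sigma_i\le D\le C^{-1}\varepsilon^\rho\sigma_{i-1}\ \Longrightarrow\ Z_\varepsilon+K_i\subset B_D(Z)\subset Z+K_i .$$
These are inclusions of schemes, so they also control the multiplicities of the base locus. For boxes, $C$ is independent of the $\gamma_j$, which may be torsion points, and of the $\partial_j$.

One cannot take $\varepsilon=0$ in (1), as §8 shows. The next theorem removes $\varepsilon$ by letting the subgroup vary with the point. Let $Z=\Gamma(\underline S)+J$ be a box, and put $\mathcal N=\{\mathbf k\in\mathbb Z^l:|k_j|\le s_j\}$. For $\mathbf k\in\mathcal N$ let
$$Z^{\mathbf k}=\sum_j(s_j-|k_j|)\{0,\pm\gamma_j\}+J.$$
This corresponds to the largest sub-box of $\mathcal N$ centred at $\mathbf k$. Let $H(\mathbf k,\sigma)$ be any optimal subgroup for $Z^{\mathbf k}$ at $\sigma$, and put
$$U_\sigma=\bigcup_{\mathbf k\in\mathcal N}\big(\gamma_{\mathbf k}+H(\mathbf k,\sigma)\big).$$

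**Theorem C.** *There is a constant $C$, depending only on $G\subset\mathbb P^N$ and $l$, such that for every box $Z$ and every $D$,*
$$U_{CD}\subset|B_D(Z)|\subset U_{D/C}.$$

In §7 we deduce the conjecture of [FN1, §6] in its original form. In §8 we show that the constant in Theorem B must grow with $l$, and we answer the question of [FN1, §2.2] in the negative.

Our constants are not explicit, so each transition of the base locus is located only up to a constant factor. We do not improve the explicit constants known at the two extremes [Ph1, Na, FN2].

### 1.3 Method

The proof in [FN1] chooses projective embeddings of quotients of $G$. This ties the constants to a finite list of subgroups depending on the $\gamma_j$. We never embed a quotient. Instead we solve a $\bar\partial$-equation on $G$, with a cut-off function pulled back from $G/H$. Invariance under $H$ gives a Łojasiewicz inequality whose exponent is linear in $D$ and independent of $H$. This is the main new point.

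The $L^2$ technique itself is that of Hörmander, Bombieri and Skoda. The stabilizer argument in §4 is adapted from [MW, Ph1].

## 2. Preliminaries

In §§2–4, constants implied by $\ll$ depend only on $G\subset\mathbb P^N$. Fix $M\ge1$ such that, for $D\ge M$, every element of $R_D$ is the restriction of a form.

Multiplication by linear forms gives $B_{D+1}(X)\subset B_D(X)$ and $h_D(X)\le h_{D+1}(X)$. From the definitions,
$$X'\subset B_D(X)\ \Longrightarrow\ B_D(X')\subset B_D(X)\ \text{ and }\ h_D(X')\le h_D(X). \tag{2}$$

When a subgroup $H$ is given, $\pi:G\to G/H$ denotes the projection and $\pi Z$ the scheme-theoretic image of $Z$. Flat base change gives $Z+H=\pi^{-1}(\pi Z)$. Since $\pi$ is smooth, this scheme has no embedded components.

For finite $Z$, the dual of $\mathcal O(Z)$ is a subspace $\mathcal D(Z)$ of the commutative convolution algebra of finitely supported distributions on $G$. We have $\mathcal D(Z+Z')=\mathcal D(Z)\mathcal D(Z')$ and $\mathcal D(\pi Z)=\pi_*\mathcal D(Z)$.

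The first lemma is a weak form of Macaulay's growth theorem. See [EM] for the use of that theorem on sumsets.

**Lemma 2.1.**

(a) *The ratio $h_D(X)/(D+1)^N$ is non-increasing for $D\ge M$. For all integers $k,D\ge1$ we have $h_{kD}(X)\le(Mk)^Nh_D(X)$.*

(b) *Let $Z=\sum s_jY_j$ and $Z'=\sum s_j'Y_j$ have rank at most $\rho$, with $s_j+1\le s_j'+1\le\tau(s_j+1)$ for all $j$. Then $\ell(Z'/H)\le\tau^\rho\ell(Z/H)$ for every subgroup $H$.*

*Proof.* Let $\mathcal M$ be a graded module over a polynomial ring in $y+1$ variables, finitely generated in degree $0$. We claim that $\dim\mathcal M_t/(t+1)^y$ is non-increasing.

Passing to an initial module reduces the claim to the case of a quotient by a monomial ideal. Let $A_t$ be the set of exponents of degree $t$ outside the ideal. Then
$$(t+1)\,\#A_{t+1}=\sum_{\beta\in A_{t+1}}\sum_i\beta_i\le\sum_{\alpha\in A_t}\sum_i(\alpha_i+1)=(t+y+1)\,\#A_t .$$
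Since $1+\frac y{t+1}\le\big(\frac{t+2}{t+1}\big)^y$, the claim follows.

For (a), apply the claim to the homogeneous coordinate ring of the closure of $X$. Its Hilbert function is at most $h_D(X)$, with equality for $D\ge M$. For the second assertion, use also $h_{kD}\le h_{MkD}$.

For (b), change one $s_j$ at a time. Apply the claim to the $\operatorname{Sym}\mathcal D(Y_j)$-module $\bigoplus_t\mathcal D(\pi(Y+tY_j))$, where $Y$ is the sum of the other terms. ∎

Let $\mathrm{add}:G\times G\to G$ be the group law. There are integers $a,b\ge1$ and a finite-dimensional space $\Lambda$ of sections of $\mathcal O(a,b)\otimes\mathrm{add}^*\mathcal O(-1)$ on $G\times G$, without common zero, such that
$$\lambda^D\,\mathrm{add}^*P\ \text{ is the restriction of a form of bidegree }(aD,bD)\qquad(\lambda\in\Lambda,\ P\in R_D). \tag{3}$$
For forms $P$, this is the existence of a complete system of addition laws [MW]. To include all $P\in R_D$, replace $\Lambda$ by the span of the sections $\lambda^{M+1}\mathrm{add}^*X_i^M$, where the $X_i$ are the coordinates.

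**Lemma 2.2.** *Let $Z$ be finite and non-empty, $X$ closed, $H$ a subgroup of dimension $d$, and $g\in G$.*

(a) $Z+B_{aD}(X)\subset B_D(Z+X)$.

(b) $h_D(Z+H)\ll w_D(Z,H)$ *and* $\deg(g+H)\gg\deg H$.

(c) *If the action of $G$ extends to $\overline G$, then $\deg(g+H)=\deg H$ and $h_D(Z+H)\le\ell(Z/H)\deg(H)\binom{D+d}d$.*

*Proof.* (a) Let $P\in I_D(Z+X)$ and $\lambda\in\Lambda$. By (3), the restriction of $\lambda^D\mathrm{add}^*P$ to $G\times Z$ lies in $R_{aD}\otimes H^0(Z,\mathcal O(bD))$. It vanishes on $X\times Z$, so it lies in $I_{aD}(X)\otimes H^0(Z,\mathcal O(bD))$. Hence it vanishes on $B_{aD}(X)\times Z$. Since $\Lambda$ has no common zero, $\mathrm{add}^*P$ vanishes there too.

(b) A reduced projective scheme $V$ of pure dimension $d$ satisfies
$$h^0(V,\mathcal O(D))\le\deg(V)\binom{D+d}d. \tag{4}$$
This follows by induction on $d$ from the exact sequence of a general hyperplane section, since $h^0(V,\mathcal O(-1))=0$ for $d\ge1$. Compare [Ch].

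Since $\pi$ is smooth, the finite scheme $\pi Z$ lifts to $G$. Replacing $Z$ by a lift, we may assume $\ell(Z)=\ell(Z/H)$. Let $V$ be a coset of $H$. A general $\lambda\in\Lambda$ is a non-zero-divisor on $V\times Z$. So the map $P\mapsto\lambda^D\mathrm{add}^*P|_{V\times Z}$ has kernel $I_D(Z+V)$, and (3) gives
$$h_D(Z+V)\le\ell(Z/H)\,h_{aD}(V).$$
For the first assertion, take $V=H$ and use (4). For the second, take $V=g+H$ and $Z=\{-g\}$, and let $D\to\infty$.

(c) The Euler characteristic of $\mathrm{add}^*\mathcal O(D)$ on $\overline H\times\{g\}$ is independent of $g$, so the degrees agree. With $Z$ lifted as above, $h_D(Z+H)\le h^0(\overline H\times Z,\mathrm{add}^*\mathcal O(D))$. A composition series of $\mathcal O(Z)$ bounds this by a sum of $\ell(Z/H)$ terms $h^0(\overline{z+H},\mathcal O(D))$. Now apply (4). ∎

## 3. Interpolation relative to a subgroup

Let $X=Z+H$, with $Z$ finite and non-empty. We call $X$ *$D$-isolated* if each coset of $H$ in $|X|$ is an irreducible component of $B_D(X)$. This property persists when $D$ increases. If $Z'\subset g+Z$, Lemma 2.2(a) gives $-g+B_{aD}(Z'+H)\subset B_D(Z+H)$. Hence
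$$Z+H\text{ is $D$-isolated and }\emptyset\ne Z'\subset g+Z\ \Longrightarrow\ Z'+H\text{ is $aD$-isolated}. \tag{5}$$
Put $\deg X=\sum_p\ell_p\deg\pi^{-1}(p)$, where $\ell_p$ is the length of $\pi Z$ at $p$.

**Proposition 3.1.** *There is an integer $c_1$, depending only on $G\subset\mathbb P^N$, such that if $X=Z+H$ is $D$-isolated and $d=\dim H$, then:*

(a) $B_{c_1D}(X)=X$;

(b) $h_{c_1D+E}(X)\ge\deg(X)\binom{E+d}d$ *for all integers $E\ge0$.*

Part (b) is an analogue of the lower bound of Chardin and Philippon [CP]. Both parts will follow from one extension lemma. Its proof uses three standard theorems.

* **$L^2$ existence** [De, Théorème 5.1]. Let $\omega$ be a Kähler form on an $n$-fold that admits a complete Kähler metric, for instance a smooth quasi-projective variety. Let $\mathcal L$ be a line bundle with a possibly singular metric of curvature at least $\omega$. Then every square-integrable $\bar\partial$-closed $\mathcal L$-valued $(n,1)$-form is $\bar\partial$ of a square-integrable $(n,0)$-form.
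* **Skoda division** [Sk, Théorème 1]. If $u,g_1,\dots,g_k$ are holomorphic germs in $n$ variables and $|u|^2(\sum|g_i|^2)^{-n-2}$ is locally integrable, then $u\in(g_1,\dots,g_k)$.
* **Łojasiewicz inequality** [BCR, Proposition 2.6.4]. Let $\delta$ be a continuous semialgebraic function on a compact semialgebraic set, and let $g$ be continuous and semialgebraic on $\{\delta\ne0\}$. Then $\delta^Ag$ is bounded for some $A$.

Fix $e\ge1$ such that the space $Q\subset R_e$ of sections vanishing on $\overline G\setminus G$ has no common zero in $G$.

**Lemma 3.2.** *There is an integer $c_0$, depending only on $G\subset\mathbb P^N$, with the following property. Let $X=Z+H$ be $D$-isolated, let $x\in G$ and $q\in Q$, and let $\phi$ be holomorphic near $|\pi Z|$. Then there is $P\in R_{ec_0D}$ such that*

* *$P-q^{c_0D}\,\phi\circ\pi$ lies in the ideal $\mathfrak m_x\mathcal I_X$ at every point of $X$;*
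* *$P(x)=0$ if $x\notin X$.*

*Proof.* If $H=G$, then $\phi$ is a constant and we take $P=\phi\,q^{c_0D}$. So assume $H\ne G$. Then $I_D(X)\ne0$.

*Step 1: data depending only on $G$.* We use Fubini–Study norms, and let $\omega$ be the curvature form of $\mathcal O(1)$. Let $\delta=(\sum\|q_i\|^2)^{1/2}$ for a basis $(q_i)$ of $Q$, scaled so that $\delta\le1$. Its zero set in $\overline G$ is $\overline G\setminus G$. Let $\theta_1,\dots,\theta_n$ be a basis of invariant $1$-forms, and put $\theta=\theta_1\wedge\dots\wedge\theta_n$. Fix a basis $(\lambda_i)$ of $\Lambda$.

The Łojasiewicz inequality on $\overline G$ and on $\overline G\times\overline G$ gives an integer $A$ such that
$$|\theta_j|_\omega\ll\delta^{-A},\qquad\max_i\|\lambda_i(y,y'-y)\|\gg\delta(y)^A\delta(y')^A\quad(y,y'\in G). \tag{6}$$
After enlarging $A$, we also have the following, for every $k\ge0$.

(∗) *If $F$ is a holomorphic section of $\mathcal O(k)$ on $G$ and $F\theta$ is square-integrable, then $q^AF\in R_{k+eA}$ for all $q\in Q$.*

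To see this, let $\nu:\widetilde G\to\overline G$ be a resolution that is an isomorphism over $G$, and put $\mathcal K=\nu_*\Omega^n_{\widetilde G}$. The square-integrable form $F\theta$ extends holomorphically to $\widetilde G$. By GAGA it is an algebraic section of $\mathcal K(k)$.

Division by $\theta$ is a section over $G$ of the coherent sheaf $\mathcal Hom(\mathcal K,\mathcal O_{\overline G})$. For each $i$, it extends to $\overline G$ after multiplication by a power of $q_i$. It therefore extends after multiplication by $q^A$ for any $q\in Q$, once $A$ is large. This proves (∗).

In the remaining steps, "const" denotes a positive number that may depend on all the data, but not on the variable point of $G$. Only the exponents of $\delta$ need to be uniform.

*Step 2: a cut-off function.* For each $p\in|\pi Z|$, choose a point of $\pi^{-1}(p)$ lying on no other component of $B_D(X)$. Take local sections of $\pi$ through these points. We obtain a small open neighbourhood $\Omega$ of $|\pi Z|$, on which $\phi$ is defined, and a holomorphic section $\tau:\Omega\to G$ with
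$$\tau(p)\notin B_D(X)\quad\text{for all }p\in\Omega\setminus|\pi Z|.$$
If $x\notin X$, we also arrange that $\pi(x)\notin\Omega$.

Let $\chi$ be a smooth function with compact support in $\Omega$, equal to $1$ near $|\pi Z|$. The support $\Delta$ of $d\chi$ is compact and avoids $|\pi Z|\cup\{\pi(x)\}$.

*Step 3: a lower bound with exponent linear in $D$.* Let $(f_i)$ be a basis of $I_{aD}(X)$, and put $\|f\|^2=\sum\|f_i\|^2$. We claim that
$$\|f\|\ge\mathrm{const}\cdot\delta^{AD}\quad\text{on }\pi^{-1}(\Delta). \tag{7}$$
Let $y\in\pi^{-1}(\Delta)$, and put $y'=\tau(\pi y)$ and $g=y'-y\in H$. Fix a basis $(P_j)$ of $I_D(X)$, and fix bihomogeneous forms representing $\lambda_i^D\,\mathrm{add}^*P_j$.

Substitute a unit vector above $g$ for the second variable. The resulting forms of degree $aD$ vanish on $X$, because $X+g=X$. Their coefficients are bounded independently of $g$. On $G$ they are therefore combinations of the $f_i$ with bounded coefficients, so
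$$\|\lambda_i(y,g)\|^D\,\|P_j(y')\|\le\mathrm{const}\cdot\|f(y)\|.$$
The point $y'$ lies in the compact set $\tau(\Delta)\subset G\setminus B_D(X)$. Hence $\max_j\|P_j(y')\|$ and $\delta(y')$ are bounded below. Now (6) gives (7).

*Step 4: the $\bar\partial$-equation.* Let $(L_j)$ be a basis of the linear forms vanishing at $x$. Put $\psi=(\sum_{i,j}\|f_iL_j\|^2)^{1/2}$. The set $\pi^{-1}(\Delta)$ avoids a neighbourhood of $x$, so (7) holds with $\psi$ in place of $\|f\|$.

Put $m=c_0D-A$. Choose $c_0$ so large that, for all $D\ge1$,
$$m\ge(n+2)(aD+1)+1\qquad\text{and}\qquad m\ge(n+2)AD+(n+1)A.$$
By the first inequality, the metric $\|\cdot\|^2\psi^{-2(n+2)}$ on $\mathcal O(em)$ has curvature at least $\omega$.

Let $F_0=q^m\,(\chi\phi)\circ\pi$, extended by zero, and let $\beta=\bar\partial(F_0\theta)$. Then $\beta$ is supported in $\pi^{-1}(\Delta)$. Invariant forms on $G/H$ pull back to invariant forms on $G$. So $\pi^*\bar\partial(\chi\phi)$ is a combination of the $\bar\theta_j$ with bounded coefficients. By (6) and (7),
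$$|\beta|\,\psi^{-(n+2)}\le\mathrm{const}\cdot\delta^{\,m-(n+1)A-(n+2)AD}\le\mathrm{const}.$$
Since $G$ has finite volume for $\omega$, the existence theorem applies. It gives a section $u$ of $\mathcal O(em)$ with
$$\bar\partial(u\theta)=\beta,\qquad\int_G|u\theta|^2\,\psi^{-2(n+2)}\,dV_\omega<\infty .$$

The section $F=F_0-u$ is holomorphic. Since $\psi$ and $|F_0\theta|$ are bounded, $F\theta$ is square-integrable. By (∗), $P=q^AF$ lies in $R_{ec_0D}$.

Near each point of $|X|\cup\{x\}$, the section $F_0$ is holomorphic, and hence so is $u$. Skoda's theorem gives $u\in(f_iL_j)\subset\mathfrak m_x\mathcal I_X$ there. Finally, $F_0=q^m\phi\circ\pi$ near $X$, and $F_0=0$ near $x$ if $x\notin X$. Both assertions follow. ∎

*Proof of Proposition 3.1.* Put $c_1=ec_0$.

(a) Let $x\in G$, and choose $q\in Q$ with $q(x)\ne0$. If $x\notin X$, take $\phi=1$. Then $q^{c_0D}-P$ vanishes on $X$ and not at $x$.

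If $x\in X$, let $\phi$ run through generators of the ideal of $\pi Z$ at $\pi(x)$, extended by $0$ near the other points of $\pi Z$. The resulting sections $P$ lie in $I_{c_1D}(X)$ and generate $\mathcal I_X/\mathfrak m_x\mathcal I_X$. By Nakayama's lemma they generate $\mathcal I_X$ at $x$.

(b) Suppose first that $H=0$, and choose $q$ non-zero on $|Z|$. Lemma 3.2 shows that $R_{c_1D}\to H^0(Z,\mathcal O(c_1D))$ is surjective, which proves (b) in this case.

In general, take general linear forms $L_0,\dots,L_d$, and put $\Sigma=X\cap\{L_1=\dots=L_d=0\}$. This linear space meets each coset $V\subset|X|$ transversally in $\deg V$ points. These points avoid $\{L_0=0\}$ and the other components of $B_D(X)$.

Put $z_i=L_i/L_0$. Near each point of $\Sigma$, the map $(\pi,z_1,\dots,z_d)$ is a local isomorphism that identifies $X$ with $\pi Z\times\mathbb C^d$. Hence $\ell(\Sigma)=\deg X$. Also
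$$B_D(\Sigma)\subset B_D(X)\cap\{L_1=\dots=L_d=0\},$$
so $\Sigma$ is $D$-isolated for the trivial subgroup. By the first case, there are sections $P_1,\dots,P_{\deg X}\in R_{c_1D}$ that are linearly independent on $\Sigma$.

Suppose that $\sum_tA_t(L_0,\dots,L_d)P_t$ vanishes on $X$, where the $A_t$ are forms of degree $E$, not all zero. Choose a monomial $z^\alpha$ of least degree occurring in some $A_t(1,z)$. Taking the coefficient of $z^\alpha$ in the local expansions gives a non-trivial linear relation among the $P_t|_\Sigma$. This contradiction proves (b). ∎

Combine part (b), for $E=D$, with Lemmas 2.1(a) and 2.2(b). For every integer $k\ge1$ we obtain
$$Z+H\text{ is $kD$-isolated}\ \Longrightarrow\ h_D(Z+H)\gg k^{-N}w_D(Z,H). \tag{8}$$

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $Z$ be finite and non-empty, and let $K$ be a subgroup. For every $D$ there are a subgroup $H\supset K$ and a point $v\in(n-1)|Z|$ such that:*

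(a) $v+Z+H\subset B_D(nZ+K)$;

(b) *$Z+H$ is $a^nD$-isolated;*

(c) $w_D(Z,H)\ll h_D(nZ+K)$.

*Proof.* For $0\le k\le n$, put $X_k=B_{a^{n-k}D}(kZ+K)$. Lemma 2.2(a) gives $Z+X_k\subset X_{k+1}$.

Let $d_k$ be the largest dimension of a $K$-invariant irreducible closed subvariety of $X_k$ that meets $k|Z|$. Such subvarieties exist, namely cosets of $K$. Translation by a point of $Z$ shows that $d_0\le\dots\le d_n$.

If $d_n=n$, then $X_n=G$, and $H=G$ satisfies (a) and (b).

Otherwise $d_k=d_{k+1}$ for some $k<n$. Let $V\subset X_k$ realize $d_k$, and choose $v_0\in V\cap k|Z|$. Let $H\supset K$ be the identity component of the stabilizer of $V$. For every $y\in V$,
$$y+Z+H\subset Z+V\subset X_{k+1}. \tag{9}$$
Taking $y=v_0$ and translating by $n-k-1$ points of $Z$ gives (a).

By (9), (2) and Lemma 2.2(a),
$$y+B_{a^{n-k}D}(Z+H)\subset X_{k+1}\qquad\text{for all }y\in V.$$
Let $z\in|Z|$, and let $W$ be an irreducible component of $B_{a^{n-k}D}(Z+H)$ containing $z+H$. The closure of $V+W$ is irreducible, $K$-invariant and contained in $X_{k+1}$. It contains $V+z$, which meets $(k+1)|Z|$ and has dimension $d_{k+1}$. By maximality, $V+W=V+z$.

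Thus $W-z$ lies in the stabilizer of $V$. It is irreducible and contains $H$, so $W=z+H$. This proves (b).

In both cases, (5) shows that $v+Z+H$ is $a^{n+1}D$-isolated. Then (a), (2) and (8) give
$$h_D(nZ+K)\ge h_D(v+Z+H)\gg w_D(Z,H).\qquad∎$$

To prove Theorem A, take $K=0$. Proposition 3.1(a) gives
$$B_{c_1a^nD}(Z)\subset B_{c_1a^nD}(Z+H)=Z+H.$$
Part (a) above is the second inclusion, and part (c) gives $\Phi_D(Z)\ll h_D(nZ)$. Finally, Lemma 2.2(b) gives $h_D(Z)\le h_D(Z+H')\ll w_D(Z,H')$ for every subgroup $H'$. ∎

## 5. Proof of Theorem B

In this section and the next, implied constants may also depend on $\rho$. We first note that
$$K\ne G\text{ is $\kappa$-optimal at }\sigma\ \Longrightarrow\ \kappa\sigma\ge1/\deg G. \tag{10}$$
This is clear if $\sigma\ge1$. If $\sigma<1$, it follows from $\sigma^{n-1}\le w_\sigma(Z,K)\le\kappa\deg(G)\,\sigma^n$.

**Part 1.** The upper bound is in Theorem A. Put $Y=\sum\lfloor s_j/n\rfloor Y_j$, so that $nY\subset Z$. Lemma 2.1(b) and Theorem A give
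$$\Phi_D(Z)\ll\Phi_D(Y)\ll h_D(nY)\le h_D(Z).$$

**Part 2.** We may assume that $K\ne G$ and $Z'\ne\emptyset$. Apply Proposition 4.1 to $Z$ and $K$ in a degree $D_1\ge\sigma$. The resulting subgroup $H\supset K$ satisfies
$$w_{D_1}(Z,H)\ll h_{D_1}(nZ+K)\ll w_{D_1}(nZ,K)\le n^\rho\,w_{D_1}(Z,K).$$
So $w_{D_1}(Z,H)\le C_1w_{D_1}(Z,K)$, with $1\le C_1\ll1$. On the other hand, if $H\ne K$ then $\dim H>\dim K$, and
$$\frac{w_{D_1}(Z,H)}{w_{D_1}(Z,K)}\ge\frac{D_1}\sigma\cdot\frac{w_\sigma(Z,H)}{w_\sigma(Z,K)}\ge\frac{D_1}{\kappa\sigma}.$$
The choice $D_1=\lfloor C_1\kappa\sigma\rfloor+1$ therefore forces $H=K$. By (10), $D_1\ll\kappa\sigma$. By Proposition 4.1(b) and (5),
$$Z'+K\text{ is $D_2$-isolated, where }D_2=a^{n+1}D_1\ll\kappa\sigma. \tag{11}$$
Proposition 3.1 now gives all the assertions of part 2.

**Part 3.** Put
$$Y=\sum\lfloor\varepsilon s_j/2\rfloor Y_j,\qquad X=Y+K,\qquad E=\lceil\sigma\rceil.$$
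Then $Z_\varepsilon+2Y\subset Z$. Lemma 2.1(b) gives $\Phi_\sigma(Y)\ge(\varepsilon/4)^\rho\Phi_\sigma(Z)$. Since $\sigma\ge CD$, we have $E\le2\sigma$ and $E-aD\ge M$ when $C$ is large.

We claim that $y+K\subset B_{aD}(Y)$ for some $y\in|Y|$. Suppose not. Then a general $f\in I_{aD}(Y)$ vanishes identically on no component of $X$, so it is a non-zero-divisor on $X$. All multiples of $f$ vanish on $Y$. Using Lemma 2.1(a), we get
$$h_E(Y)\le h_E(X)-h_{E-aD}(X)\le\Big(1-\big(1-\tfrac{aD}{E+1}\big)^N\Big)h_E(X)\le\frac{NaD}{\sigma}\,h_E(X).$$
Part 1, applied to $Y$, gives $h_E(Y)\gg\varepsilon^\rho\Phi_\sigma(Z)$. Lemma 2.2(b) gives $h_E(X)\ll w_E(Z,K)\le2^n\kappa\,\Phi_\sigma(Z)$. Hence $\varepsilon^\rho\ll\kappa D/\sigma$. This contradicts the hypothesis when $C$ is large, and the claim follows.

Since $-y\in|Y|$, Lemma 2.2(a) now gives
$$Z_\varepsilon+K\subset(Z_\varepsilon-y)+B_{aD}(Y)\subset B_D(Z_\varepsilon-y+Y)\subset B_D(Z).$$

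**Part 4.** The upper bound follows from Lemma 2.2(c). By (11), the scheme $Z_\varepsilon+K$ is $D_2$-isolated, and $c_1D_2\le\varepsilon D$ when $C$ is large. By part 3 it lies in $B_D(Z)$. So (2), Proposition 3.1(b) and Lemma 2.2(c) give
$$h_D(Z)\ge h_D(Z_\varepsilon+K)\ge\ell(Z_\varepsilon/K)\deg(K)\binom{D-c_1D_2+d}d .$$
The binomial coefficient is at least $(1-\varepsilon)^d\binom{D+d}d$. Lemma 2.1(b) gives $\ell(Z_\varepsilon/K)\ge(1-\varepsilon)^\rho\ell(Z/K)$. ∎

## 6. Proof of Theorem C

Take $\rho=2l+n$. For $C$ large, Theorem B(3) with $\varepsilon=1/2$ gives $H(\mathbf k,CD)\subset B_{aD}(Z^{\mathbf k})$. Since $\gamma_{\mathbf k}+Z^{\mathbf k}\subset Z$, Lemma 2.2(a) gives $U_{CD}\subset|B_D(Z)|$.

For the other inclusion, put $\sigma_0=D/C$. If $\sigma_0<1/\deg G$, then $U_{\sigma_0}=G$ by (10). So assume $\sigma_0\ge1/\deg G$.

Put $m=2l$. There are constants $C_2,C_3\ge1$, depending only on $G\subset\mathbb P^N$ and $l$, such that the following hold for all $\sigma\ge1/\deg G$.

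* **(α)** If $E\ge C_2\sigma$ and $Z'$ is contained in a translate of $(m+1)Z^{\mathbf k}$, then $B_E(Z')\subset Z'+H(\mathbf k,\sigma)$.
* **(β)** If $\sigma'\ge C_3\sigma$ and $Z^{\mathbf k'}\subset(m+1)Z^{\mathbf k}$, then $H(\mathbf k',\sigma')\subset H(\mathbf k,\sigma)$.

Indeed, by Lemma 2.1(b), $H(\mathbf k,\sigma)$ is $(m+1)^\rho$-optimal for $(m+1)Z^{\mathbf k}$ at $\sigma$. So (α) follows from Theorem B(2). For (β), put $E=\lceil C_2\sigma\rceil\ll\sigma$. If $C_3$ is large, Theorem B(3) and (α) give
$$H(\mathbf k',\sigma')\subset B_E(Z^{\mathbf k'})\subset Z^{\mathbf k'}+H(\mathbf k,\sigma).$$
The left side is connected and contains $0$, so it lies in $H(\mathbf k,\sigma)$.

For $\mathcal P\subset\mathcal N$, put $Z(\mathcal P)=\{\gamma_{\mathbf p}:\mathbf p\in\mathcal P\}+J$. Call $\mathbf k\in\mathcal N$ a *centre* of $\mathcal P$ if
$$|p_j-k_j|\le m(s_j-|k_j|)\quad\text{for all }\mathbf p\in\mathcal P\text{ and all }j. \tag{12}$$
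In that case $Z(\mathcal P)\subset\gamma_{\mathbf k}+(m+1)Z^{\mathbf k}$. For $0\le t\le n+1$, put
$$\sigma_t=C_3^{\,t}\sigma_0,\qquad D_t=(m^l+1)^{n+1-t}\lceil C_2\sigma_{n+1}\rceil .$$
Then $D_0\ll\sigma_0$, so $D_0\le D$ when $C$ is large.

Let $x\in|B_D(Z)|$. We construct sets $\mathcal P_t\subset\mathcal N$ with centres $\mathbf k_t$. Writing $K_t=H(\mathbf k_t,\sigma_t)$, they will satisfy
$$x\in B_{D_t}(Z(\mathcal P_t)),\qquad x\in\gamma_{\mathbf k_{t+1}}+K_t,\qquad K_{t+1}\subset K_t. \tag{13}$$
Start with $\mathcal P_0=\mathcal N$ and $\mathbf k_0=0$. Suppose that $\mathcal P_t$ and $\mathbf k_t$ are given, with $t\le n$.

*Choice of $\mathcal P_{t+1}$.* Let $\mathcal P'=\{\mathbf p\in\mathcal P_t:\gamma_{\mathbf p}\in x+K_t\}$. By (α),
$$x\notin B_{D_{t+1}}(Z(\mathcal P_t\setminus\mathcal P')).$$
The set $\mathcal P'$ lies in one coset of the lattice $\mathcal L=\{\mathbf p\in\mathbb Z^l:\gamma_{\mathbf p}\in K_t\}$. It splits into at most $m^l$ classes modulo $m\mathcal L$.

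One of these classes, which we call $\mathcal P_{t+1}$, satisfies $x\in B_{D_{t+1}}(Z(\mathcal P_{t+1}))$. Otherwise a product of at most $m^l+1$ sections of degree $D_{t+1}$ would vanish on $Z(\mathcal P_t)$ and not at $x$. (Cosets are separated by a similar product in [FN1, §5].)

*Choice of $\mathbf k_{t+1}$.* For each $j$, choose two points of $\mathcal P_{t+1}$ at which the $j$-th coordinate takes its minimum $a_j$ and its maximum $b_j$. Let $\mathbf k_{t+1}$ be the average of these $m$ points, counted with repetition.

The points are congruent modulo $m\mathcal L$, so their average is integral and lies in the same coset of $\mathcal L$. Hence $\mathbf k_{t+1}\in\mathcal N$ and $x\in\gamma_{\mathbf k_{t+1}}+K_t$.

The $j$-th coordinate of the average lies in $[a_j,b_j]$, at distance at least $(b_j-a_j)/m$ from both ends. So $s_j-|k_{t+1,j}|\ge(b_j-a_j)/m$, and $\mathbf k_{t+1}$ is a centre of $\mathcal P_{t+1}$.

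Finally, $\mathbf k_{t+1}$ lies in the convex hull of $\mathcal P_t$. By (12),
$$s_j-|k_{t+1,j}|\le(m+1)(s_j-|k_{t,j}|).$$
So (β) gives $K_{t+1}\subset K_t$. This completes the construction.

Two consecutive members of the chain $K_0\supset\dots\supset K_{n+1}$ are equal, say $K_t=K_{t+1}$. By (13) and (β),
$$x\in\gamma_{\mathbf k_{t+1}}+H(\mathbf k_{t+1},\sigma_{t+1})\subset\gamma_{\mathbf k_{t+1}}+H(\mathbf k_{t+1},\sigma_0)\subset U_{D/C}.\qquad∎$$

## 7. The conjecture of Fischler and Nakamaye

We recall the setting of [FN1, §6]. Let $S_1\ge\dots\ge S_l\ge1$ and $T_1\ge\dots\ge T_{l'}\ge1$. Let $Z=\Gamma(\underline S)+J$ be the box defined by the $\partial_j$ and the $T_j$. Put $\Gamma_j=\sum_{i\le j}\mathbb Z\gamma_i$ and $W_j=\sum_{i\le j}\mathbb C\partial_i$, and define
$$\varphi(H)=\sum_j\operatorname{rk}\frac{\Gamma_j\cap H}{\Gamma_{j-1}\cap H}\,\log S_j+\sum_j\dim\frac{W_j\cap\operatorname{Lie}H}{W_{j-1}\cap\operatorname{Lie}H}\,\log T_j .$$
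Consider the upper convex hull of the points $(\dim H,\varphi(H))$. By [FN1, §§4.1 and 6], each vertex comes from exactly one subgroup, and these subgroups form a chain $0=H_0\subsetneq\dots\subsetneq H_r=G$. Let $\log\mathfrak S_i$ now denote the slope of the edge from $H_i$ to $H_{i+1}$.

**Corollary D** (conjectured in [FN1, §6]). *There is a constant $C'$, independent of $\underline S$, $\underline T$, $D$ and $\varepsilon$, such that for $0\le i<r$:*

* *if $D\ge C'\mathfrak S_i$, then $|B_D(Z)|\subset\Gamma(\underline S)+H_i$;*
* *if $D\le\varepsilon^{2l+n}\mathfrak S_i/C'$, then $\Gamma((1-\varepsilon)\underline S)+H_{i+1}\subset|B_D(Z)|$.*

*Proof.* Fix a subgroup $H$. Let $I$ be the set of $j$ such that $\gamma_j$ is not in the span of its predecessors in $(G/H)\otimes\mathbb Q$. Let $I'$ be the set of $j$ such that $\partial_j$ is not in the span of its predecessors in $\operatorname{Lie}(G/H)$. Then
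$$\Pi(H):=\exp\big(\varphi(G)-\varphi(H)\big)=\prod_{j\in I}S_j\prod_{j\in I'}T_j .$$
We claim that
$$\Pi(H)\le\ell(Z/H)\le\kappa_H\,\Pi(H), \tag{14}$$
where $\kappa_H$ is independent of $\underline S$ and $\underline T$.

We have $\ell(Z/H)=\#\pi(\Gamma(\underline S))\cdot\ell(J/H)$. Using only the generators indexed by $I$ and $I'$ gives the lower bound.

For the upper bound, each $\pi(\gamma_j)$ is, up to torsion, a rational combination of the $\pi(\gamma_i)$ with $i\in I$ and $i\le j$. The $S_j$ are non-increasing. So the $i$-th coordinate of a point of $\pi(\Gamma(\underline S))$ is $O(S_i)$, with bounded denominator. The torsion of $\pi(\Gamma_l)$ is finite. Similarly, the image of $\partial_1^{t_1}\cdots\partial_{l'}^{t_{l'}}$, for $t_j<T_j$, is a polynomial in the $\partial_i$ with $i\in I'$, of degree less than $l'T_i$ in $\partial_i$. This proves (14).

A subgroup at a vertex is determined by the triple $(\dim H,I,I')$, by uniqueness. So only finitely many such subgroups occur as $\underline S$ and $\underline T$ vary, as observed in [FN1, §4.2]. Let $\kappa$ be the maximum of $\kappa_H\deg H$ over them.

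Both $H_i$ and $H_{i+1}$ minimize $\Pi(H)\,\mathfrak S_i^{\dim H}$. By (14), both are $\kappa$-optimal for $Z$ at $\mathfrak S_i$. Now apply Theorem B(2) and B(3). ∎

For ordinary multiplicity $T$, we have $T^k/n!\le\ell(J/H)\le T^k$, where $k=\operatorname{codim}H$. The same argument therefore recovers (1).

## 8. An example

Let $G=\mathbb G_a^2\subset\mathbb P^2$ and $l\ge3$. Put $\gamma_j=(1,\xi_j)$, where the $\xi_j$ are linearly independent over $\mathbb Q$. Take all $S_j$ equal to $S=s+1$, with $s$ a large integer.

The set $\Gamma(\underline S)$ has $(2s+1)^l$ points. They lie on the vertical lines $V_k=\{k\}\times\mathbb G_a$ with $|k|\le ls$. The number of points on $V_k$ is
$$m_k=\#\Big\{\mathbf p\in\mathbb Z^l:|p_j|\le s,\ \sum p_j=k\Big\}.$$
The chain in (1) is $0\subset V_0\subset G$, with $\mathfrak S_0=S^{l-1}$ and $\mathfrak S_1=S$.

**Statement (1) fails for $\varepsilon=0$.** Take $T=1$. The line $V_{ls}$ contains a single point of $Z$. Multiply the equations of the other $2ls$ vertical lines and of the horizontal line through that point. This shows that $V_{ls}\not\subset B_D(Z)$ for all $D>2ls$. For any fixed $C$ and large $s$, the range $CS\le D\le S^{l-1}/C$ contains such degrees.

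**The constant in Theorem B must depend on $l$.** Take $T=1$ and $\sigma=(2s+1)^l/(2ls+1)$. The sequence $(m_k)$ is symmetric and unimodal, so $m_0\ge\sigma$. Also $\sigma\ge2ls+1$ for large $s$.

We have $\ell(Z/V_0)=2ls+1$, and $\ell(Z/H)\ge m_0$ for every other line $H$. It follows that the trivial subgroup is optimal at $\sigma$. However, $V_0\subset B_D(Z)$ whenever $D<m_0$. Chebyshev's inequality gives $m_0\gg(2s+1)^l/(s\sqrt l)$, with an absolute constant. Hence Theorem B(2) requires $C\gg\sqrt l$.

**The question of [FN1, §2.2] has a negative answer.** Let $\alpha_j$ be the supremum of the ratios $T/D$ for which the base locus has dimension less than $j$ for all large $D$. Fischler and Nakamaye ask whether
$$\#\Gamma(\underline S)\,\alpha_1\cdots\alpha_n\ge\deg(G)/n!\,.$$
Here the right side is $1/2$. Take $l=3$, so that $m_0=3s^2+3s+1$. The line $V_0$ lies in the base locus when $Tm_0>D$. Hence $\alpha_1\le1/m_0$.

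Now let $P\ne0$ have degree at most $D$ and vanish to order $T$ on $\Gamma(\underline S)$. Let $e_k$ be its multiplicity along $V_k$. Dividing out this factor and restricting to $V_k$ gives $m_k(T-e_k)\le D$.

Fix $0<\eta<1$. For $|k|\le(3-\eta)s$ we have $m_k\gg_\eta s^2$. Summing over these $k$,
$$D\ge\sum e_k\ge\big(2(3-\eta)s-1\big)T-O_\eta(D/s).$$
Letting $s\to\infty$ and then $\eta\to0$ gives $\limsup s\,\alpha_2\le1/6$. Therefore
$$\limsup_{s\to\infty}\ \#\Gamma(\underline S)\,\alpha_1\alpha_2\le\frac8{3\cdot6}=\frac49<\frac12 .$$
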